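\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\tZ}{\mathrm{Z}}
\newcommand{\tX}{\mathrm{X}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Two-Hop Interference Channels:\\ A Short Proof of the Linear Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-hop interference channel (IC) with constant gains and linear relays. Issa, Fong, and Avestimehr proved that its sum degrees of freedom (DoF) equal $4/3$ for almost all real gains. We give a short, self-contained proof of their theorem. For the converse, we show that a single receiver which observes two noisy combinations of codewords can decode three independent messages, two of the first user and one of the second. Hence $2R_1+R_2$ is at most the capacity of two scalar Gaussian channels, and this bound and its mirror image give $4/3$. The argument involves no ranks and no restriction on the block length or the coefficients of the relays, and it determines the whole DoF region. We also give short proofs of the multi-antenna results of the same authors: the linear sum-DoF with $M$ antennas per node is $2M-2/3$ for real gains and $2M-1/3$ for complex gains.
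\end{abstract}

\section{Introduction}

Relays can remove interference as well as forward signals. In the two-hop interference channel (IC), where two sources reach their destinations through two relays, aligned interference neutralization attains $2$ sum degrees of freedom (DoF)~\cite{Gou}. With $K$ nodes in each layer, aligned network diagonalization attains $K$~\cite{Shomorony}. For constant channel gains, both schemes use non-linear relays.

Issa, Fong, and Avestimehr~\cite{IFA} determined what remains when the relays are linear. Their main theorem states that the sum-DoF is then $4/3$ for almost all real gains. Their scheme is short, and nearly all of the work lies in the converse. There, three bounds on $R_1+R_2$ are expressed through the ranks of the end-to-end interference links in each block, and the ranks cancel when the bounds are added. The three bounds rest on four auxiliary lemmas and four propositions, most of which serve to estimate differential entropies.

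In this paper we replace that converse by a decoding argument. Let $\bG_{ij}$ be the end-to-end matrix from source $j$ to destination $i$. As observed in~\cite{IFA}, $\bG_{22}=\mu_1\bG_{12}+\mu_2\bG_{21}$ for two scalars that depend only on the channel. Take independent codewords $X_1,X_1'$ of source~1 and $X_2$ of source~2, ignore the noise, and hand one receiver the two vectors
\[
V_1=\bG_{11}X_1+\bG_{12}X_2,\qquad V_2=X_1'+\mu_2X_2 .
\]
The first is a signal of destination~1, so the receiver decodes $X_1$. It then forms
\[
\mu_1(V_1-\bG_{11}X_1)+\bG_{21}V_2=\bG_{21}X_1'+\bG_{22}X_2 ,
\]
which is a signal of destination~2, and decodes $X_2$. Now $V_2$ reveals $X_1'$. Two signals have carried three messages, so the DoF of the two users satisfy $2\delta_1+\delta_2\le2$. By symmetry $\delta_1+2\delta_2\le 2$, and therefore $\delta_1+\delta_2\le4/3$. To account for the noise, it suffices to compare three covariance matrices with those of the original destinations.

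Next, we treat nodes with $M$ antennas, for which the linear sum-DoF was shown in~\cite{IFA} to be $2M-2/3$. The same receiver proves the converse once it is given $M-1$ further symbols per time slot. For achievability we keep the three-phase pattern of~\cite{IFA}, but take the relay matrices of the third phase to be a linear combination of those of the first two. This removes the regrouping of source antennas used there. In addition, the controllability conditions of~\cite{IFA} are replaced by the requirement that certain eigenvalues be distinct. That requirement is just as easy to check for complex gains, where the answer is $2M-1/3$.

\textbf{Other Related Works.}
The case of scalar time-varying relays was settled in~\cite{ISIT}, also by three sum-rate bounds. Bounds on $2R_1+R_2$ appear in the work of El Gamal and Costa~\cite{ElGamalCosta}. Deriving weighted bounds from independent copies of the users is the replication method of Yuan, Sun, and Jafar~\cite{Yuan} and of Kiamari and Avestimehr~\cite{Kiamari}. Letting a receiver decode, subtract, and then imitate another receiver, with reduced noise if necessary, is classical~\cite{Sato,Carleial,JafarFakhereddin}. Our converse uses both ideas. What we add is the observation $V_2$, which is not the output of any destination and does not depend on the relay matrices. The single-antenna scheme below is that of~\cite{ISIT,IFA} with other relay coefficients in the third phase; its coding pattern also appears in~\cite{Vahid,SunGengJafar}.

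Section~\ref{sec:model} gives the model and the statements. Section~\ref{sec:siso} contains the complete proof of the main theorem. Sections~\ref{sec:mimo} and~\ref{sec:complex}, with the two appendices, cover multiple antennas and complex gains.

\section{Network Model \& Statement of Main Results}\label{sec:model}

We use the model of~\cite{IFA}, written in vector form. The sources are $s_1,s_2$, the relays are $u,v$, and the destinations are $d_1,d_2$. The real gains
\[
\bH_1=\begin{bmatrix}h_{s_1u}&h_{s_2u}\\ h_{s_1v}&h_{s_2v}\end{bmatrix},\qquad
\bH_2=\begin{bmatrix}h_{ud_1}&h_{vd_1}\\ h_{ud_2}&h_{vd_2}\end{bmatrix}
\]
are constant and known everywhere. Over $n$ time slots, relay $r\in\{u,v\}$ and destination $d_i$ receive
\[
Y_r=h_{s_1r}X_1+h_{s_2r}X_2+Z_r,\qquad Y_i=h_{ud_i}X_u+h_{vd_i}X_v+Z_i ,
\]
where all vectors lie in $\R^n$. The noises $Z_u,Z_v,Z_1,Z_2$ are $\mathcal N(0,\bI)$, independent of each other and of the messages. Logarithms are to base $2$, and $\bK'\preceq\bK$ means that $\bK-\bK'$ is positive semidefinite.

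\medskip
\begin{Definition}\label{def:code}
In a \emph{linear $(n,R_1,R_2)$-code}, the messages $W_1,W_2$ are independent and uniform on sets of sizes $2^{nR_1},2^{nR_2}$, and the nodes act as follows.
\begin{enumerate}
\item Source $s_i$ sends $X_i=f_i(W_i)$, where $f_i$ is an arbitrary map with $\|f_i(w)\|^2\le nP$ for all $w$.
\item The relays send $X_u=\bA Y_u$ and $X_v=\bB Y_v$ for fixed strictly lower triangular $\bA,\bB\in\R^{n\times n}$, subject to $\Ex\|X_r\|^2\le nP$.\footnote{The output of a non-zero linear relay contains Gaussian noise and is unbounded, so its power constraint is read in the mean, as in the achievability proof of~\cite{IFA}. The converse parts of the theorems do not depend on this reading; see Remark~\ref{rem:power}.}
\item Destination $d_i$ outputs $g_i(Y_i)$ for an arbitrary decoder $g_i$. We put $P_{e,i}=\Pr\{g_i(Y_i)\ne W_i\}$.
\end{enumerate}
A rate pair is \emph{achievable} by a class of codes if the class contains a sequence of codes of these rates with $n\to\infty$ and $P_{e,1},P_{e,2}\to0$.
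\end{Definition}

\medskip
\begin{Definition}\label{def:dof}
Let $\ell\in\mathbb N$ and let $\mathcal U\subset\R$ be finite. A linear code is \emph{$\ell$-linear on $\mathcal U$} if time is divided into blocks of length $\ell$, and each block sent by a relay is its previously received block multiplied by a matrix in $\mathcal U^{\ell\times\ell}$. The matrix may change with the relay and the block. The \emph{linear sum-DoF} is
\[
\mathcal D=\sup_{\ell,\,\mathcal U}\ \lim_{P\to\infty}\ \sup\left\{\frac{R_1+R_2}{\frac12\log P}\ :\ (R_1,R_2)\text{ is achievable by codes that are $\ell$-linear on }\mathcal U\right\}.
\]
\end{Definition}

\medskip
Our upper bounds hold for the upper limit in $P$ and our lower bounds for the lower limit. The main theorem is the following.

\medskip
\begin{Theorem}[Issa, Fong, and Avestimehr~\cite{IFA}]\label{thm:siso}
We have $\mathcal D=4/3$ under the following conditions, and hence for almost all real gains:
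\begin{enumerate}
\item[] (c-1) No channel gain is zero.
\item[] (c-2) $\bH_1$ and $\bH_2$ are invertible.
\item[] (c-3) $\begin{bmatrix}h_{s_2u}h_{ud_1}&h_{s_1u}h_{ud_2}\\ h_{s_2v}h_{vd_1}&h_{s_1v}h_{vd_2}\end{bmatrix}$ is invertible.
\end{enumerate}
\end{Theorem}

\medskip
We also prove its two extensions, whose models are recalled in Sections~\ref{sec:mimo} and~\ref{sec:complex}.

\medskip
\begin{Theorem}[\cite{IFA}]\label{thm:mimo}
With $M$ antennas per node, the linear sum-DoF equals $2M-2/3$ for almost all real gains.
\end{Theorem}

\medskip
\begin{Corollary}[\cite{IFA}]\label{cor:complex}
With $M$ antennas per node, the linear sum-DoF equals $2M-1/3$ for almost all complex gains.
\end{Corollary}

\section{Two-Hop IC with Single-Antenna Nodes}\label{sec:siso}

Under a linear code, destination $d_i$ receives
\begin{equation}\label{eq:e2e}
Y_i=\bG_{i1}X_1+\bG_{i2}X_2+N_i,\qquad \bG_{ij}=h_{s_ju}h_{ud_i}\bA+h_{s_jv}h_{vd_i}\bB .
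\end{equation}
The noise $N_i=h_{ud_i}\bA Z_u+h_{vd_i}\bB Z_v+Z_i$ is independent of the messages and has law $\mathcal N(0,\bK_i)$, where
\begin{equation}\label{eq:cov}
\bK_i=\bI+h_{ud_i}^2\bA\bA^T+h_{vd_i}^2\bB\bB^T .
\end{equation}
The coefficients of $(\bA,\bB)$ in $\bG_{12}$ and in $\bG_{21}$ are the two columns in (c-3), so they form a basis of $\R^2$. Hence there are scalars $\lambda_1,\lambda_2,\mu_1,\mu_2$, depending only on the gains, such that for all $\bA$ and $\bB$,
\begin{equation}\label{eq:relation}
\bG_{11}=\lambda_1\bG_{12}+\lambda_2\bG_{21},\qquad \bG_{22}=\mu_1\bG_{12}+\mu_2\bG_{21}.
\end{equation}

\subsection{Achievability Proof of Theorem~\ref{thm:siso}}\label{sec:ach}

Take $\ell=1$. If the relays multiply the symbols of one slot by $\alpha$ and $\beta$, the end-to-end matrix for that slot is $\bH_2\diag(\alpha,\beta)\bH_1$. By (c-3), its two off-diagonal entries can be prescribed freely, and they determine the diagonal as in~\eqref{eq:relation}. The relays can therefore create
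\[
\bG^{\tS}=\begin{bmatrix}\lambda_2&0\\ 1&\mu_2\end{bmatrix},\qquad
\bG^{\tZ}=\begin{bmatrix}\lambda_1&1\\ 0&\mu_1\end{bmatrix},\qquad
\bG^{\tX}=\bG^{\tS}+\bG^{\tZ}.
\]
For $(\alpha,\beta)\neq(0,0)$, condition (c-1) shows that $\bH_2\diag(\alpha,\beta)$ has no zero row and $\diag(\alpha,\beta)\bH_1$ has no zero column. By (c-2), the end-to-end matrix has neither. Thus $\lambda_1,\lambda_2,\mu_1,\mu_2$ are all non-zero. We describe one round of the scheme with the noise omitted.

\smallskip
\noindent\textbf{Phase 1.} The sources send $(a_1,b_1)$ through $\bG^{\tS}$. Then $d_1$ gets $\lambda_2a_1$ and $d_2$ gets $a_1+\mu_2b_1$.

\smallskip
\noindent\textbf{Phase 2.} The sources send $(a_2,b_2)$ through $\bG^{\tZ}$. Then $d_1$ gets $\lambda_1a_2+b_2$ and $d_2$ gets $\mu_1b_2$.

\smallskip
\noindent\textbf{Phase 3.} The sources send $(a_1,b_2)$ through $\bG^{\tX}$. Then $d_1$ gets $(\lambda_1+\lambda_2)a_1+b_2$ and $d_2$ gets $a_1+(\mu_1+\mu_2)b_2$.

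\smallskip
Destination $d_1$ solves for $a_1,b_2,a_2$ from Phases 1, 3, 2 in turn. Destination $d_2$ solves for $b_2,a_1,b_1$ from Phases 2, 3, 1.

A relay receives mean energy $O(nP)$ for $P\ge1$, so its power constraint holds once all relay coefficients are scaled by a small constant independent of $P$. Let $\mathcal U$ be the set of scaled coefficients, and repeat the round; the relay delay costs one slot in total. With noise, the linear operations above give each data stream an additive Gaussian channel whose noise is independent across rounds and has a variance that does not depend on $P$. A separate channel code on each stream carries $\frac12\log P-O(1)$ bits per round. Four streams in three slots give $\mathcal D\ge4/3$.

\subsection{Converse Proof of Theorem~\ref{thm:siso}}\label{sec:conv}

\begin{Lemma}\label{lem:main}
Assume (c-3). There is a constant $\kappa$, depending only on the gains, such that every rate pair achievable by linear codes satisfies
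\[
2R_1+R_2\le\log(1+\kappa P)\qquad\text{and}\qquad R_1+2R_2\le\log(1+\kappa P).
\]
\end{Lemma}

\medskip
Adding the two bounds gives $R_1+R_2\le\frac23\log(1+\kappa P)$, that is, $\mathcal D\le4/3$. So the lemma completes the proof of Theorem~\ref{thm:siso}.

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:main}]
Exchanging the users only swaps the columns in (c-3), so it suffices to prove the first bound. Fix a linear code, and define $\sigma>0$ by $\sigma^{-2}=\max\{1,\ \mu_1^2,\ h_{s_1u}^2+h_{s_1v}^2\}$. For $w\in\R^n$, the Cauchy--Schwarz inequality gives
\[
\|\bG_{i1}^Tw\|^2\le(h_{s_1u}^2+h_{s_1v}^2)\left(h_{ud_i}^2\|\bA^Tw\|^2+h_{vd_i}^2\|\bB^Tw\|^2\right).
\]
By~\eqref{eq:cov}, it follows that
\begin{equation}\label{eq:dom}
\bI+\sigma^2\bG_{i1}\bG_{i1}^T\preceq\bK_i,\qquad i\in\{1,2\}.
\end{equation}

Let $W_1'$ be a copy of $W_1$, independent of $(W_1,W_2)$, and put $X_1'=f_1(W_1')$. With fresh independent $\mathcal N(0,\bI)$ vectors $\tilde Z_1,\tilde Z_2$, consider a receiver that observes
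\begin{equation}\label{eq:obs}
V_1=\bG_{11}X_1+\bG_{12}X_2+\sigma\tilde Z_1,\qquad V_2=X_1'+\mu_2X_2+\sigma\tilde Z_2 .
\end{equation}
From~\eqref{eq:relation} and~\eqref{eq:obs},
\begin{align}
V_1&=\bG_{11}X_1+\bG_{12}X_2+\sigma\tilde Z_1,\label{eq:step1}\\
\mu_1(V_1-\bG_{11}X_1)+\bG_{21}V_2&=\bG_{21}X_1'+\bG_{22}X_2+\sigma(\mu_1\tilde Z_1+\bG_{21}\tilde Z_2),\label{eq:step2}\\
\bG_{11}(V_2-\mu_2X_2)+\bG_{12}X_2&=\bG_{11}X_1'+\bG_{12}X_2+\sigma\bG_{11}\tilde Z_2.\label{eq:step3}
\end{align}
The right-hand sides have the form~\eqref{eq:e2e} for $d_1$, $d_2$, $d_1$ respectively, each with a pair of independent codewords. Their noise terms are Gaussian and independent of the messages. By~\eqref{eq:dom} and the choice of $\sigma$, their covariances satisfy
\[
\sigma^2\bI\preceq\bK_1,\qquad \sigma^2\mu_1^2\bI+\sigma^2\bG_{21}\bG_{21}^T\preceq\bK_2,\qquad \sigma^2\bG_{11}\bG_{11}^T\preceq\bK_1 .
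\]
Add independent Gaussian noise to each line to make its noise covariance exactly $\bK_1$, $\bK_2$, $\bK_1$. The decoders $g_1,g_2,g_1$, applied to the three results, then return $W_1,W_2,W_1'$ with error probabilities $P_{e,1},P_{e,2},P_{e,1}$.

The receiver performs these three decodings in order. It evaluates the left-hand side of~\eqref{eq:step2} with its estimate of $X_1$, and that of~\eqref{eq:step3} with its estimate of $X_2$. Outside the three error events just described, every estimate is correct. So the receiver recovers $(W_1,W_2,W_1')$ from $(V_1,V_2)$ with error probability at most $\epsilon=2P_{e,1}+P_{e,2}$.

It remains to bound the energy of the signal in~\eqref{eq:obs}. The vector $h_{ud_1}X_u+h_{vd_1}X_v$ equals $\bG_{11}X_1+\bG_{12}X_2$ plus independent zero-mean noise. The power constraints and the triangle inequality therefore give
\begin{equation}\label{eq:energy}
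\Ex\|\bG_{11}X_1+\bG_{12}X_2\|^2+\Ex\|X_1'+\mu_2X_2\|^2\le CnP,\qquad C=(|h_{ud_1}|+|h_{vd_1}|)^2+(1+|\mu_2|)^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:fano}
(1-\epsilon)\,n(2R_1+R_2)-1\stackrel{\text{(a)}}{\le}I(W_1,W_2,W_1';V_1,V_2)\stackrel{\text{(b)}}{\le}n\log\Big(1+\frac{CP}{2\sigma^2}\Big),
\end{equation}
where
\begin{enumerate}
\item[(a)] is Fano's inequality;
\item[(b)] is the capacity bound $\frac m2\log\big(1+\frac{\mathcal E}{m\sigma^2}\big)$ for $m$ uses of a Gaussian channel with noise variance $\sigma^2$ and total mean input energy at most $\mathcal E$, applied with $m=2n$ and $\mathcal E=CnP$.
\end{enumerate}
Divide by $n$ and let $n\to\infty$ along a sequence of codes with $\epsilon\to0$.
\end{IEEEproof}

\medskip
\begin{Remark}\label{rem:power}
The relay power constraint entered only in~\eqref{eq:energy}. For codes that are $\ell$-linear on $\mathcal U$, the operator norms of $\bA$ and $\bB$ are at most $\ell\max_{x\in\mathcal U}|x|$. The source constraints alone then give~\eqref{eq:energy} with a constant $C$ that depends also on $(\ell,\mathcal U)$, which suffices for $\mathcal D\le 4/3$. The converse in Section~\ref{sec:mimo} does not use the relay constraint at all.
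\end{Remark}

\medskip
\begin{Remark}
Lemma~\ref{lem:main} covers relays whose memory grows with $n$ and whose coefficients are unbounded or depend on $P$. It also shows that under (c-1)--(c-3) the linear DoF region is
\[
\{(\delta_1,\delta_2)\in\R_{\ge0}^2:\ 2\delta_1+\delta_2\le2,\ \ \delta_1+2\delta_2\le2\}.
\]
Indeed, the corner $(2/3,2/3)$ is achieved in Section~\ref{sec:ach}, the corners $(1,0)$ and $(0,1)$ are achieved by silencing one source, and time sharing gives the rest.
\end{Remark}

\section{Two-Hop IC with Multiple-Antenna Nodes}\label{sec:mimo}

\subsection{Network Model}

Each gain $h_{ab}$ is now a matrix $H_{ab}\in\R^{M\times M}$, so that $\bH_1,\bH_2\in\R^{2M\times2M}$. Each node sends or receives a vector in $\R^M$ per slot, with independent $\mathcal N(0,1)$ noise on every receive antenna and the same power constraints as before. Following~\cite{IFA}, a code is \emph{linear on} a finite set $\mathcal U\subset\R$ if in slot $k$ the relays send $\bA_kY_{u,k-1}$ and $\bB_kY_{v,k-1}$, with $\bA_k,\bB_k\in\mathcal U^{M\times M}$. Signals in slot $0$ are zero. The linear sum-DoF $\mathcal D_{\mathrm{MIMO}}$ is defined from these codes as in Definition~\ref{def:dof}.

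In this section, a \emph{kernel} is a pair $(\bA,\bB)$ of real $M\times M$ matrices. Its end-to-end links are
\[
G_{ij}=H_{ud_i}\bA H_{s_ju}+H_{vd_i}\bB H_{s_jv},
\]
the four blocks of $\bH_2\diag(\bA,\bB)\bH_1$. Put
\[
E=H_{vd_2}^{-1}H_{ud_2}H_{ud_1}^{-1}H_{vd_1},\qquad F=H_{s_1v}H_{s_1u}^{-1}H_{s_2u}H_{s_2v}^{-1}.
\]
We prove $\mathcal D_{\mathrm{MIMO}}=2M-2/3$ under two conditions:
\begin{enumerate}
\item[] (C-1) The eight matrices $H_{ab}$ are invertible, and so are $\bH_1$ and $\bH_2$.
\item[] (C-2) The $2M$ complex eigenvalues of $E$ and $F$ are pairwise distinct.
\end{enumerate}
They hold for almost all gains by Appendix~\ref{app:generic}. Exchanging the users replaces $E$ and $F$ by their inverses, so the conditions are symmetric in the users.

\subsection{Achievability Proof of Theorem~\ref{thm:mimo}}

The required kernels come from the next lemma, which is proved in Appendix~\ref{app:kernels}.

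\medskip
\begin{Lemma}\label{lem:kernels}
Assume (C-1) and (C-2).
\begin{enumerate}
\item[(i)] The linear map $(\bA,\bB)\mapsto(G_{12},G_{21})$ is a bijection.
\item[(ii)] For almost all $(p,q)\in\R^M\times\R^M$, the kernels with $(G_{12},G_{21})=(0,qp^T)$ and with $(G_{12},G_{21})=(qp^T,0)$ have invertible direct links $G_{11}$ and $G_{22}$.
\end{enumerate}
\end{Lemma}

\medskip
First choose a kernel $\tS$ with invertible direct links and $(G^{\tS}_{12},G^{\tS}_{21})=(0,q_1p_1^T)$, where $p_1,q_1\ne0$. Next choose a kernel $\tZ$ with invertible direct links and $(G^{\tZ}_{12},G^{\tZ}_{21})=(q_2p_2^T,0)$, such that
\[
p_1^T(G^{\tS}_{11})^{-1}q_2\ne0\qquad\text{and}\qquad p_2^T(G^{\tS}_{22})^{-1}q_1\ne0 .
\]
This is possible because the two requirements exclude only two hyperplanes of pairs $(p_2,q_2)$. Finally, let $\tX$ be the kernel $\tS+t\tZ$. By continuity, for small $t\ne0$ its direct links are invertible and
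\[
\gamma_1=p_1^T(G^{\tX}_{11})^{-1}q_2\ne0,\qquad \gamma_2=p_2^T(G^{\tX}_{22})^{-1}q_1\ne0 .
\]

In Phase $k$ the sources send $a_k,b_k\in\R^M$, subject to one linear constraint each:
\[
p_1^Ta_1=p_1^Ta_3=:\xi,\qquad p_2^Tb_2=p_2^Tb_3=:\eta .
\]
The admissible triples of each source form a subspace of dimension $3M-1$. Its coordinates in an orthonormal basis are the data streams, each of power $P/M$. With the noise omitted, $d_i$ receives $y_{i,k}$ in Phase $k$ as follows.

\smallskip
\noindent\textbf{Phase 1.} With kernel $\tS$: \ $y_{1,1}=G^{\tS}_{11}a_1$ \ and \ $y_{2,1}=G^{\tS}_{22}b_1+\xi q_1$.

\smallskip
\noindent\textbf{Phase 2.} With kernel $\tZ$: \ $y_{1,2}=G^{\tZ}_{11}a_2+\eta q_2$ \ and \ $y_{2,2}=G^{\tZ}_{22}b_2$.

\smallskip
\noindent\textbf{Phase 3.} With kernel $\tX$: \ $y_{1,3}=G^{\tX}_{11}a_3+t\eta q_2$ \ and \ $y_{2,3}=G^{\tX}_{22}b_3+\xi q_1$.

\smallskip
Destination $d_1$ learns $\xi$ in Phase~1, and $d_2$ learns $\eta$ in Phase~2. Since
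\[
p_1^T(G^{\tX}_{11})^{-1}y_{1,3}=\xi+t\gamma_1\eta,\qquad p_2^T(G^{\tX}_{22})^{-1}y_{2,3}=\eta+\gamma_2\xi ,
\]
each of them learns the other scalar in Phase~3. Each then subtracts all interference and inverts its direct links. Scaling the kernels and coding each stream as in Section~\ref{sec:ach} gives $\mathcal D_{\mathrm{MIMO}}\ge2(3M-1)/3=2M-2/3$.

\subsection{Converse Proof of Theorem~\ref{thm:mimo}}

\begin{Lemma}\label{lem:mimo}
Assume (C-1) and (C-2), and let $\mathcal U$ be finite. There is a constant $\kappa$, independent of $P$, such that for every rate pair achievable by codes linear on $\mathcal U$, both $2R_1+R_2$ and $R_1+2R_2$ are at most $\frac{3M-1}{2}\log(1+\kappa P)$.
\end{Lemma}

\medskip
Adding the two bounds gives $\mathcal D_{\mathrm{MIMO}}\le2M-2/3$, and with it Theorem~\ref{thm:mimo}.

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:mimo}]
By symmetry we only treat $2R_1+R_2$. For every kernel there are $M\times M$ matrices $\Lambda,\Omega$ that make $G_{22}-\Lambda G_{12}-G_{21}\Omega$ singular:
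\begin{itemize}
\item If $G_{12}x\ne0$ for some $x$, take $\Omega=0$ and any $\Lambda$ with $\Lambda G_{12}x=G_{22}x$.
\item If $y^TG_{21}\ne0$ for some $y$, take $\Lambda=0$ and any $\Omega$ with $y^TG_{21}\Omega=y^TG_{22}$.
\item If $G_{12}=G_{21}=0$, the kernel is zero by Lemma~\ref{lem:kernels}(i), and so $G_{22}=0$.
\end{itemize}
A singular matrix factors through $\R^{M-1}$, so
\begin{equation}\label{eq:decomp}
G_{22}=\Lambda G_{12}+G_{21}\Omega+\Gamma\Delta,\qquad \Gamma\in\R^{M\times(M-1)},\quad\Delta\in\R^{(M-1)\times M}.
\end{equation}
Fix one such decomposition for each of the finitely many kernels over $\mathcal U$. Let $\rho\ge1$ bound the operator norms of all the resulting $G_{ij},\Lambda,\Omega,\Gamma,\Delta$.

Given a code, write $\bG_{ij},\boldsymbol\Lambda,\boldsymbol\Omega,\boldsymbol\Gamma,\boldsymbol\Delta$ for the block-diagonal matrices whose $k$th blocks belong to the kernel $(\bA_k,\bB_k)$. They satisfy~\eqref{eq:decomp} and have norms at most $\rho$. Let $X_j$ stack the inputs of $s_j$ in slots $0,\dots,n-1$, and let $Y_i$ stack the outputs at $d_i$ in slots $1,\dots,n$. Then $Y_i=\bG_{i1}X_1+\bG_{i2}X_2+N_i$, where $N_i\sim\mathcal N(0,\bK_i)$ is independent of the messages and $\bI\preceq\bK_i$.

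Put $\sigma^2=1/(3\rho^2)$, take an independent copy $X_1'$ of $X_1$, and give the receiver
\[
V_1=\bG_{11}X_1+\bG_{12}X_2+\sigma\tilde Z_1,\qquad V_2=X_1'+\boldsymbol\Omega X_2+\sigma\tilde Z_2,\qquad V_3=\boldsymbol\Delta X_2+\sigma\tilde Z_3 ,
\]
with fresh independent standard Gaussian vectors $\tilde Z_1,\tilde Z_2,\tilde Z_3$. Equation~\eqref{eq:step1} is unchanged, while~\eqref{eq:step2} and~\eqref{eq:step3} become
\begin{align*}
\boldsymbol\Lambda(V_1-\bG_{11}X_1)+\bG_{21}V_2+\boldsymbol\Gamma V_3&=\bG_{21}X_1'+\bG_{22}X_2+\sigma(\boldsymbol\Lambda\tilde Z_1+\bG_{21}\tilde Z_2+\boldsymbol\Gamma\tilde Z_3),\\
\bG_{11}(V_2-\boldsymbol\Omega X_2)+\bG_{12}X_2&=\bG_{11}X_1'+\bG_{12}X_2+\sigma\bG_{11}\tilde Z_2 .
\end{align*}
All three noise covariances are $\preceq\bI$. So, exactly as in Section~\ref{sec:conv}, the receiver decodes the three messages with error probability at most $2P_{e,1}+P_{e,2}$. It observes $(3M-1)n$ real symbols, whose signal part has energy at most $(4+4+1)\rho^2nP$. The two inequalities in~\eqref{eq:fano}, now with $m=(3M-1)n$ and $\mathcal E=9\rho^2nP$, give the claim with $\kappa=27\rho^4$.
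\end{IEEEproof}

\section{Two-Hop MIMO IC with Complex Channel Gains}\label{sec:complex}

\subsection{Network Model}

Now $H_{ab}\in\mathbb C^{M\times M}$, and the signals and the circularly symmetric noises are complex. As in~\cite{IFA}, a linear relay applies a matrix in $\mathcal U^{2M\times2M}$ to the stacked real and imaginary parts of the vector it received in the previous slot. Rates are normalized by $\log P$ instead of $\frac12\log P$.

\subsection{Proof of Corollary~\ref{cor:complex}}

Separate real and imaginary parts. Up to a constant factor in $P$, the model is then exactly that of Section~\ref{sec:mimo} with $2M$ antennas and the gains
\begin{equation}\label{eq:real}
\bar H_{ab}=\begin{bmatrix}\Re H_{ab}&-\Im H_{ab}\\ \Im H_{ab}&\Re H_{ab}\end{bmatrix}.
\end{equation}
By Appendix~\ref{app:generic}, this real channel satisfies (C-1) and (C-2) for almost all complex gains. Its linear sum-DoF is then $4M-2/3$, and the change of normalization halves this to $2M-1/3$.

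\section{Conclusion}

We derived the $4/3$ bound for linear relaying from the converse for the point-to-point Gaussian channel, by decoding three messages from two observations. For single antennas, the argument applies to all linear relays and gives the DoF region. With a third observation, it yields the multi-antenna bounds of~\cite{IFA}. Those bounds, here as in~\cite{IFA}, concern relays that process one slot at a time. The decomposition~\eqref{eq:decomp} saves only one dimension per kernel, so our argument does not settle the case of multi-antenna relays that combine several slots.

\appendices

\section{Proof of Lemma~\ref{lem:kernels}}\label{app:kernels}

We reduce to a Sylvester equation, as in~\cite{IFA}, and then use the classical fact that a rank-one right-hand side leads to a Cauchy matrix (see, e.g.,~\cite{KailathSayed}). The computation is given in full.

The equation $G_{12}=0$ is equivalent to
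\begin{equation}\label{eq:AfromB}
\bA=-H_{ud_1}^{-1}H_{vd_1}\bB H_{s_2v}H_{s_2u}^{-1}.
\end{equation}
Substituting this into the definition of $G_{21}$ gives $\bB F-E\bB=H_{vd_2}^{-1}G_{21}H_{s_1u}^{-1}H_{s_2u}H_{s_2v}^{-1}$. By (C-2) we can write $E=Q_E\diag(\theta_i)Q_E^{-1}$ and $F=Q_F\diag(\phi_j)Q_F^{-1}$ over $\mathbb C$. For $\hat{\bB}=Q_E^{-1}\bB Q_F$, the equation reads
\begin{equation}\label{eq:entries}
(\phi_j-\theta_i)\,\hat{\bB}_{ij}=(L_1G_{21}L_2)_{ij},
\end{equation}
where $L_1=Q_E^{-1}H_{vd_2}^{-1}$ and $L_2=H_{s_1u}^{-1}H_{s_2u}H_{s_2v}^{-1}Q_F$ are invertible.

(i) If $G_{12}=G_{21}=0$, then $\bB=0$ by~\eqref{eq:entries} and $\bA=0$ by~\eqref{eq:AfromB}. The map is thus injective, and its domain and codomain have the same dimension.

(ii) By symmetry, it suffices to treat $(G_{12},G_{21})=(0,qp^T)$. In this case
\[
\hat{\bB}_{ij}=\frac{(L_1q)_i\,(L_2^Tp)_j}{\phi_j-\theta_i}.
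\]
A non-zero complex linear form vanishes only on a proper subspace of $\R^M$. Hence, for almost all real $(p,q)$, the matrix $\hat{\bB}$ arises from the Cauchy matrix $[1/(\phi_j-\theta_i)]$ by non-zero scalings of rows and columns. The Cauchy matrix is invertible. Indeed, if it annihilates $w$, then the polynomial $\sum_jw_j\prod_{k\ne j}(\phi_k-z)$ has degree less than $M$ and the $M$ roots $\theta_i$. It is therefore zero, and setting $z=\phi_j$ gives $w_j=0$.

So $\bB$ is invertible, and by~\eqref{eq:AfromB} so is $\bA$. Then $\bH_2\diag(\bA,\bB)\bH_1$ is invertible. It is block triangular, so its diagonal blocks $G_{11}$ and $G_{22}$ are invertible. \hfill$\blacksquare$

\section{Conditions (C-1) and (C-2) Hold for Almost All Gains}\label{app:generic}

Multiply the ten determinants in (C-1) by the discriminant of $\det(z\bI-E)\det(z\bI-F)$, with its denominators cleared by powers of the determinants $\det H_{ab}$. The result is a polynomial in the gains that is non-zero exactly when (C-1) and (C-2) hold. For the channel~\eqref{eq:real}, it is a polynomial in the real and imaginary parts of the complex gains. The zero set of a non-zero polynomial has measure zero, so one example suffices in each case.

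Let all blocks other than $H_{vd_1}$ and $H_{s_1v}$ be identities. Then $E=H_{vd_1}$, $F=H_{s_1v}$, $\det\bH_1=\det(\bI-F)$, and $\det\bH_2=\det(\bI-E)$. Both conditions therefore hold when the eigenvalues of these two blocks are pairwise distinct and different from $0$ and $1$.

For real gains, take the two blocks diagonal, with $2M$ distinct diagonal entries greater than $1$. For complex gains, take them diagonal, with $2M$ distinct diagonal entries in the open upper half-plane. The eigenvalues of their real forms~\eqref{eq:real} are these entries and their conjugates, which are $4M$ distinct non-real numbers. \hfill$\blacksquare$

\end{document}
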